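\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\TV}{\mathrm{Tot.Var.}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Lagrangian Coordinates and Uniqueness of $\LL^\infty$ Solutions\\
to $2\times 2$ Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bressan, Marconi and Vaidya proved that, for a genuinely nonlinear $2\times2$
system of conservation laws with initial data small in $\LL^\infty$, solutions
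whose total variation is $\OO(t^{\alpha-1})$ are unique and depend H\"older
continuously on the data, with exponent arbitrarily close to~1. We give a shorter
proof. A Lagrangian change of the space variable removes the mixed second
derivative of the flux at the origin. In the new coordinates, a weighted $\LL^1$
estimate shows that crossing an amount $\kappa$ of waves amplifies a perturbation
only by a factor $1+\OO(\kappa^2)$. The theorem follows by iteration, without
Temple systems, shift differentials or homotopies.
\end{abstract}

\section{Introduction}\label{sec:1}

We study the Cauchy problem
\begin{equation}\label{cl}
u_t+f(u)_x=0,\qquad\qquad u(0,x)=\bar u(x),
\end{equation}
where $f$ is a $\mathcal C^3$ map from a neighborhood of $0\in\R^2$ into $\R^2$.
The system is strictly hyperbolic, and both characteristic fields are genuinely
nonlinear. For data with small total variation the problem is well posed
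\cite{Bbook,BC95,BDL,BGu,BLY}. For data that are only small in $\LL^\infty$,
global solutions were constructed by Glimm and Lax \cite{GL}, and without their
geometric assumption on the wave curves by Bianchini, Colombo and Monti
\cite{BCM}. The variation of these solutions on a unit interval can be of order
$1/t$, and their uniqueness is not known in general.

Bressan, Marconi and Vaidya \cite{BMV} obtained uniqueness when the variation
blows up more slowly as $t\to0$. Cheng, Faile and Krupa \cite{CFK} then combined
the stability estimate of \cite{BMV} with relative entropy methods, to reach data
in fractional Sobolev spaces. Our purpose is to give a simpler proof of the main
result of \cite{BMV}, namely their Theorem~1.1, in the following form. Here
\emph{admissible} means that the Lax inequalities hold at every point of
approximate jump.

\begin{theorem}\label{t:main}
{\bf (Uniqueness and H\"older dependence).}
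There exists $\rho>0$, depending only on $f$, with the following property. For
any $\alpha,\beta\in\,]0,1[$ there exists $\ve_1>0$ such that, for every $C>0$,
the problem \eqref{cl} with $\|\bar u\|_{\LL^\infty}\le\ve_1$ has at most one
admissible weak solution $u:[0,1]\times\R\to\{|u|\le\rho\}$ satisfying
\begin{equation}\label{fast}
\TV\{u(t)\}\le C\,t^{\alpha-1},\qquad 0<t<1.
\end{equation}
For $t>0$ these solutions are trajectories of a single semigroup. If $u,v$ are
two of them, with data $\bar u,\bar v$, and $d=\|\bar u-\bar v\|_{\LL^1}$, then
\begin{equation}\label{holder}
\|u(t)-v(t)\|_{\LL^1}\le C'\,(d^{\,\beta}+d),\qquad 0\le t\le1,
\end{equation}
where $C'$ depends only on $f,\alpha,\beta,C$.
\end{theorem}

The statement makes explicit two conventions that are tacit in \cite{BMV}. First,
the term $d$ in \eqref{holder} matters only when $d>1$, and then it cannot be
dropped, as one sees at $t=0$. Second, solutions take values in a fixed
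neighborhood of the origin. Without such a restriction uniqueness fails, see
Remark~\ref{r:ex}. The radius $\rho$ does not shrink with $\ve_1$, and we do not
assume that $u$ satisfies the Glimm--Lax bounds.

As in \cite{BMV}, the main task is to show that the flow from time $\tau$ to
time~1 has Lipschitz constant $\OO(\tau^{-\gamma})$, with $\gamma$ as small as we
please. Since \eqref{fast} gives $\|u(\tau)-\bar u\|_{\LL^1}=\OO(\tau^\alpha)$,
the theorem then follows by choosing $\tau$ suitably. In \cite{BMV} this constant
is estimated by following the shifts of wave fronts, solving the problem for
Temple systems, constructing a Temple system tangent to \eqref{cl}, and comparing
the two systems by a homotopy.

Our argument can be outlined as follows. During a time interval
$[t,(1+\kappa)t]$, a perturbation meets an amount $\OO(\kappa)$ of waves. The
standard theory allows it to grow by a factor $1+\OO(\kappa)$, and these factors
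compound to a fixed negative power of $\tau$. A factor $1+\OO(\kappa^2)$ would
give $\tau^{-\OO(\kappa)}$ instead. The first order term has two sources.
\begin{itemize}
\item[{\bf (1)}] Waves of the other family. To leading order, their effect is
proportional to $\partial_1\partial_2f(0)$, computed in a basis of eigenvectors.
This vector has two components, and the change of variable
$dy=(1+p\cdot u)\,dx-p\cdot f(u)\,dt$ has two free parameters $p_1,p_2$. One can
therefore make it vanish.
\item[{\bf (2)}] Waves of the same family. These travel at nearly the same speed
as the perturbation, which meets only an amount $\OO(\kappa^2)$ of them.
\end{itemize}
The new ingredient is (1). The change of variable itself is of the classical
Euler--Lagrange type, studied for weak solutions by Wagner \cite{W}. The
observation behind (2) is made in \cite[Section~3]{BMV}. To turn (1) and (2) into
an estimate we use weights in the manner of Liu and Yang \cite{LY} and of
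Bressan, Liu and Yang \cite{BLY}, together with the averaged matrix and the jump
relation of Hu and LeFloch \cite{HL,LF}.

Section~\ref{sec:2} lists the results we quote, all of which predate \cite{BMV}.
Section~\ref{sec:3} introduces the change of variable, Section~\ref{sec:4} proves
the estimate for one time step, and Section~\ref{sec:5} iterates it. These three
sections replace Sections~2--6 of \cite{BMV}, and suffice for solutions of the
Glimm--Lax type. In \cite{BMV}, the passage to arbitrary admissible solutions is
made by an appeal to \cite{BDL,BGu}. Since those theorems are stated for small
total variation, we supply the details of this step in Section~\ref{sec:6}. The
proof of Theorem~\ref{t:main} is completed in Section~\ref{sec:7}.

\section{Review of known results}\label{sec:2}

After subtracting a constant from $f$, rescaling $x$ and making a linear change
of the variable $u$, we can assume
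\begin{equation}\label{norm}
f(0)=0,\quad Df(0)=\mathrm{diag}(\lambda_1^0,\lambda_2^0),\quad
-1<\lambda_1^0<\lambda_2^0<1,\quad \partial_1^2f_1(0)=\partial_2^2f_2(0)=1.
\end{equation}
The last condition expresses genuine nonlinearity. On $\R^2$ we use the norm
$|u|=|u_1|+|u_2|$ and the standard basis $e_1,e_2$. We write $\|\cdot\|$ for the
norm in $\LL^1(\R)$, and $|I|$ for the length of an interval $I$. Unless
otherwise stated, constants implied by $\OO(\cdot)$ depend only on $f$.

An \emph{admissible solution} is a distributional solution, continuous in time
with values in $\LL^1_{loc}$, such that at each approximate jump the states
$u^\pm$ and the speed $s$ satisfy $\lambda_i(u^-)\ge s\ge\lambda_i(u^+)$ for some
$i$. The equation gives
\begin{equation}\label{time}
\|u(t_2)-u(t_1)\|=\OO(1)\int_{t_1}^{t_2}\TV\{u(t)\}\,dt .
\end{equation}
The results (A)--(C) below are often stated for smooth fluxes. We quote them for
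$f\in\mathcal C^3$, which is also the setting of \cite{BMV}. Our own computations
use no more than three derivatives.

\medskip\noindent
{\bf (A) The standard semigroup} \cite[Chapters 7--9]{Bbook}, \cite{BLY,BDL}.
{\it There are constants $\delta_0,L>0$ and a semigroup $S$, on a domain
$\D\subset\LL^1$ containing all $z\in\LL^1$ with $\TV\{z\}\le\delta_0$. Its
orbits are admissible solutions and are the limits of front tracking
approximations. It commutes with translations and with the dilations
$(t,x)\mapsto(ct,cx)$. For $z,z'\in\D$,
\begin{align}
\int_{a+t}^{b-t}|S_tz-S_tz'|\,dx&\le L\int_a^b|z-z'|\,dx,\label{lip}\\
\TV\{S_tz;\,]a+t,b-t[\,\}&\le L\,\TV\{z;\,]a,b[\,\}.\label{tv}
\end{align}
Conversely, every admissible solution with values in $\D$ is an orbit of $S$.}

\medskip
We call $u$ a \emph{trajectory} if it is locally an orbit. More precisely, there
is $r>0$ such that, for each $(s,x_0)$, one can find $z\in\D$ with
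$u(t,x)=S_{t-s}z(x)$ on the triangle $t\ge s$, $|x-x_0|+t-s<r$. Applying
\eqref{lip} on successive time steps, we see that two trajectories which agree on
an interval agree on the whole triangle above it. Hence at most one trajectory
starts from a given $z$. We still denote it by $S_tz$, and the semigroup property
persists. Comparing with the orbits of the truncated data, one sees that
\eqref{lip}--\eqref{tv} hold for trajectories whenever the data, set equal to
zero outside $]a,b[$, have total variation $\le\delta_0$.

\medskip\noindent
{\bf (B) The Glimm--Lax estimates} \cite{GL,BCM}.
{\it There are constants $0<\delta_1\le\delta_0/8$ and $C_0$ such that the
following holds. Let $|z|\le\delta\le\delta_1$, and let $z$ have variation
$\le\delta_0/2$ on all open intervals of some fixed length. Then the trajectory
$S_tz$ exists for all $t\ge0$ and, for $t>0$ and every interval $I$,}
\begin{equation}\label{GL}
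|S_tz|\le C_0\sqrt\delta,\qquad\qquad
\TV\{S_tz;I\}\le C_0\Big(\sqrt\delta+\frac{|I|}t\Big).
\end{equation}
In \cite{BCM} these bounds are derived for front tracking approximations. For
data as above, the approximations have small variation on all sufficiently small
triangles: near $t=0$ by Glimm's estimate, and afterwards by \eqref{GL}. This is
why their limit is a trajectory in our sense. Note that (B) applies to every BV
function with $|z|\le\delta_1$, because its jumps have size at most $\delta_0/4$.

\medskip\noindent
{\bf (C) Entropy and decay of positive waves} \cite{Lax},
\cite[Chapter 7 and Theorem 10.3]{Bbook}.
{\it Near the origin the system has a uniformly convex entropy, and the orbits of
$S$ satisfy the corresponding entropy inequality. If $\mu^i_t$ is the measure of
$i$-waves in an orbit $u(t)$, and $0\le Q(t)=\OO(1)$ is the Glimm interaction
potential, then for $s<t$ and every interval $J$}
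\begin{equation}\label{pos}
(\mu_t^i)^+(J)\le\OO(1)\Big(\frac{|J|}{t-s}+Q(s)-Q(t)\Big).
\end{equation}
The diffuse part of $\mu^i_t$ is that of $l_i(u)\cdot D_xu$, where $l_1,l_2$ are
dual to right eigenvectors with $D\lambda_i\cdot r_i=1$. Its atoms are the sizes
of the $i$-waves in the Riemann problems at the jumps. Thus, by \eqref{norm},
$|\mu^i_t-D_xu_i|\le\OO(\rho)\,|D_xu|$ on any open interval where $|u|\le\rho$.
We use (C) only in Lemma~\ref{l:small}.

\begin{remark}\label{r:paste}
{\bf (Pasting).} Suppose we want to prove an estimate of the form \eqref{lip},
with some constant in place of $L$. Choose points $a=x_0<\dots<x_n=b$, and let
$z^k$ equal $z'$ for $x<x_k$ and $z$ for $x>x_k$. On $]a,b[$ we have $z^0=z$ and
$z^n=z'$, while $\sum_k\|z^k-z^{k-1}\|=\int_a^b|z-z'|\,dx$. By the triangle
inequality, it is enough to prove the estimate on the whole line for the pairs
$z^{k-1},z^k$, which differ only on a short interval. On any interval, the
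variation of $z^k$ is at most that of $z$, plus that of $z'$, plus
$\sup|z-z'|$.
\end{remark}

\section{A Lagrangian change of variable}\label{sec:3}

Given $p\in\R^2$, define a new state and a new flux near the origin by
\begin{equation}\label{UF}
U=\frac{u}{1+p\cdot u},\qquad\qquad F(U)=f(u)-\big(p\cdot f(u)\big)\,U .
\end{equation}
If $u$ is a weak solution with small values, there is a Lipschitz function
$y(t,x)$, unique up to a constant, such that
\begin{equation}\label{y}
dy=(1+p\cdot u)\,dx-p\cdot f(u)\,dt,\qquad\hbox{that is,}\qquad
dx=(1-p\cdot U)\,dy+p\cdot F(U)\,dt .
\end{equation}
The map $(t,x)\mapsto(t,y)$ is bi-Lipschitz, and we regard $U$ as a function of
$(t,y)$.

\begin{lemma}\label{l:lag}
One can choose $p$ so that $F$ satisfies \eqref{norm} and
$\partial_1\partial_2F(0)=0$. If $u$ is an admissible solution with small values
and locally bounded variation, then $U$ is an admissible solution of
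\begin{equation}\label{Ucl}
U_t+F(U)_y=0 .
\end{equation}
If $u(t)=S_tz$ is as in {\rm (B)}, with $\delta$ small, then $U$ is a trajectory
of \eqref{Ucl} for $t\ge1$.
\end{lemma}

\begin{proof}
{\bf 1.} Since $u=U+(p\cdot U)U+\OO(|U|^3)$, we have
\[
F(U)=f(U)+(\lambda_1^0-\lambda_2^0)\,U_1U_2\,(p_2e_1-p_1e_2)+\OO(|U|^3).
\]
Thus \eqref{norm} is preserved, and exactly one $p$ gives
$\partial_1\partial_2F(0)=0$.

\step2 The form $u\,dx-f(u)\,dt$ is the differential of a Lipschitz function. By
\eqref{UF}--\eqref{y} it equals $U\,dy-F(U)\,dt$, which proves \eqref{Ucl}. If
$df=\lambda\,du$, then \eqref{UF} gives
$dF=\big((1+p\cdot u)\lambda-p\cdot f(u)\big)\,dU$. Hence characteristic speeds
at the state $u$ are transformed by the increasing map
\begin{equation}\label{speeds}
\lambda\mapsto(1+p\cdot u)\,\lambda-p\cdot f(u).
\end{equation}
At an approximate jump of $U$, the blow-ups of $x(t,y)$ converge to a map which
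is linear on each side of the jump, by \eqref{y}. So $u$ has an approximate jump
at the corresponding point, and the two jump speeds are related by \eqref{speeds},
both for $u=u^-$ and for $u=u^+$. The Lax inequalities are therefore preserved.

\step3 For $t\ge1$, by \eqref{GL}, on each triangle of size $\sqrt\delta$ the
function $u$ agrees with an orbit of total variation $\OO(\sqrt\delta)$. By
step~2 and the last assertion in (A), the transform of this orbit is an orbit for
\eqref{Ucl}. Up to a translation in $y$, it agrees with $U$ on the image of the
triangle.
\end{proof}

\section{The estimate for one time step}\label{sec:4}

The next lemma will be applied to the system \eqref{Ucl}. For simplicity we write
$f,u,x$ in place of $F,U,y$.

\begin{lemma}\label{l:key}
Assume \eqref{norm} and $\partial_1\partial_2f(0)=0$. Let $\kappa>0$ be small
enough, let $h>0$, and let $z,z'$ both satisfy
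\begin{equation}\label{hyp}
|z|\le\kappa^4,\qquad\TV\{z;I\}\le\kappa^2+\kappa\,\frac{|I|}h
\quad\hbox{for every interval }I.
\end{equation}
Then
\begin{equation}\label{key}
\int_{a+h}^{b-h}|S_hz-S_hz'|\,dx\le\big(1+\OO(\kappa^2)\big)\int_a^b|z-z'|\,dx .
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1.} Rescale so that $h=1$. By Remark~\ref{r:paste} we can assume that
$z=z'$ outside $[0,1]$, and by finite propagation speed that both vanish outside
$[-2,3]$. They now have total variation $\OO(\kappa)$, and variation
$\OO(\kappa^2)$ on intervals of length $\OO(\kappa)$.

Let $u,v$ be $\ve$-approximate front tracking solutions, with $\ve\ll\kappa$,
whose initial data approximate $z,z'$ and obey the same bounds. After a small
translation of $v$, no front of $u$ overlaps a front of $v$ on a time interval.
We recall the following facts from \cite[Chapter~7]{Bbook}. The total strength of
fronts, and hence $|u|+|v|$, remains $\OO(\kappa)$. The sum $Q$ of the
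interaction potentials of $u$ and $v$ is $\OO(\kappa^2)$. When two fronts of
sizes $\sigma',\sigma''$ interact, $Q$ decreases by at least
$|\sigma'\sigma''|/2$, and the strength in each family increases by at most
$\OO(|\sigma'\sigma''|)$. Non-physical fronts have total strength $\le\ve$. A
physical front of family $k$ is a shock, of size $\sigma<0$, or a rarefaction, of
size $0<\sigma\le\ve$. Its states and its speed $s$ satisfy
\begin{equation}\label{front}
\begin{gathered}
u^+-u^-=\sigma\big(e_k+\OO(\kappa)\big),\qquad s=\lambda_k(u^-,u^+)+\OO(\ve),\\
f(u^+)-f(u^-)=s\,(u^+-u^-)+\OO(\ve|\sigma|).
\end{gathered}
\end{equation}
Here $\lambda_i(u,v)$ are the eigenvalues of the averaged matrix
\[
A(u,v)=\int_0^1Df\big(u+\theta(v-u)\big)\,d\theta .
\]

\step2 Let $r_i(u,v)$ be the eigenvector of $A(u,v)$ whose $i$-th component
is~1. The functions $\lambda_i,r_i$ are $\mathcal C^2$ and symmetric in $u,v$.
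Define $q_1,q_2$ by
\begin{equation}\label{q}
v-u=q_1r_1+q_2r_2,\qquad\hbox{so that}\qquad
f(v)-f(u)=\lambda_1q_1r_1+\lambda_2q_2r_2 .
\end{equation}
At the origin, $(\partial_{u_k}A)\,e_j=\frac12\partial_k\partial_jf(0)$, which
vanishes for $j\ne k$. Differentiating $Ar_j=\lambda_jr_j$ we find
\begin{equation}\label{flat}
\partial_{u_k}r_j=0,\quad\partial_{u_k}\lambda_j=0\quad(j\ne k),\qquad
\partial_{u_k}\lambda_k=\tfrac12\qquad\hbox{at }u=v=0 .
\end{equation}
This is the only use of the assumption $\partial_1\partial_2f(0)=0$.

\step3 Fix $\Lambda=\OO(1)$ so that the speeds of all $i$-fronts, and all values
of $\lambda_i(u,v)$, lie within $\Lambda\kappa/4$ of $\lambda_i^0$. Set
$\ell(t)=\Lambda\kappa(1-t)$. Let $\iota_i=1$ where $q_i\ge0$ and $\iota_i=-1$
elsewhere. For $0<t<1$ we define the following quantities.
\begin{itemize}
\item Where $\iota_i=1$, $A_i(t,x)$ is the total strength of the $i$-fronts of
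$u$ in $]x,x+\ell[$ and of the $i$-fronts of $v$ in $]x-\ell,x[$. Where
$\iota_i=-1$, the roles of $u$ and $v$ are exchanged.
\item $B_1(t,x)$ is the total strength of the 2-fronts of $u$ and $v$ to the left
of $x$, and $B_2(t,x)$ is that of their 1-fronts to the right of $x$.
\end{itemize}
With constants $K,C_1$ to be chosen, let
\[
\Phi(t)=\sum_{i=1}^2\int|q_i|\,W_i\,dx,\qquad\qquad
W_i=1+K\big(A_i+\kappa B_i+C_1Q\big).
\]
We fix $C_1=\OO(1)$ so large that the weights, and hence $\Phi$, do not increase
at interaction times.

To bound $A_i(t,x)$, consider for $0\le t'\le t$ the interval with center
$x-\lambda_i^0(t-t')$ and radius $\Lambda\kappa(1+t-t')$. As $t'$ increases, no
$i$-front can enter it. Initially it contains fronts of total strength
$\OO(\kappa^2)$, and interactions add at most $\OO(1)\,Q(0)$. Hence
$A_i=\OO(\kappa^2)$, and
\begin{equation}\label{W}
1\le W_i\le1+\OO(K\kappa^2).
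\end{equation}
We shall choose $K$ first and then $\kappa$ small. We can thus assume
$W_i\le2$, $K\kappa\le1$, and $K|\sigma|\le1$ for every front. Under these
conditions, the constants in steps 4--6 do not depend on $K$.

\step4 Outside finitely many times, $\dot\Phi$ is a sum over the lines where
$u$, $v$ or a weight jumps. The jumps of the compactly supported function
$\sum_i\lambda_i|q_i|W_i$ add up to zero. Adding them to this sum, we obtain
$\dot\Phi=\sum E$, where a line with speed $s$ contributes
\[
E=\sum_{i=1}^2\big(w_i^+b_i^+-w_i^-b_i^-\big),\qquad
w_i=\iota_iW_i,\qquad b_i=(\lambda_i-s)\,q_i .
\]
Here $\pm$ denote right and left values. We write $\Delta w_i=w_i^+-w_i^-$, and
likewise for other quantities.

If $x=\xi(t)$ is an $i$-front, then $W_i$ may jump along the lines
$x=\xi\mp\ell$, and there $E=(\lambda_i-s)|q_i|\Delta W_i$. On the first line
$s>\lambda_i$ and $\Delta W_i\ge0$. On the second, $s<\lambda_i$ and
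$\Delta W_i\le0$. In both cases $E\le0$.

At a non-physical front of strength $|\sigma|$ we have
$\Delta b_i=\OO(|\sigma|)$. Moreover, either $\Delta w_i=0$, or $\iota_i$ changes
sign and $b_i^\pm=\OO(|\sigma|)$. Hence $E=\OO(|\sigma|)$.

\step5 It remains to consider a physical front, of family $k$ and size $\sigma$.
By symmetry we can assume that it is a front of $u$. Let $j$ be the other family,
and set
\[
P=|b_k^-|,\qquad T=|b_j^+|,\qquad R=|\sigma|\,(P+\kappa T+\ve).
\]
By \eqref{front} and \eqref{q} we have
$\Delta(b_kr_k+b_jr_j)=\OO(\ve|\sigma|)$, that is,
\[
(\Delta b_k)\,r_k^++(\Delta b_j)\,r_j^-
=-\,b_k^-\,\Delta r_k-b_j^+\,\Delta r_j+\OO(\ve|\sigma|).
\]
Clearly $\Delta r_k=\OO(|\sigma|)$, while \eqref{front} and \eqref{flat} give the
better bound $\Delta r_j=\OO(\kappa|\sigma|)$. Therefore
\begin{equation}\label{jump}
|\Delta b_k|+|\Delta b_j|=\OO(R),\qquad\qquad
E=(\Delta w_k)\,b_k^-+(\Delta w_j)\,b_j^++\OO(R).
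\end{equation}
Next, by \eqref{front} and \eqref{flat},
\[
\lambda_k^--s=\lambda_k(u^-,v)-\lambda_k(u^-,u^+)+\OO(\ve)
=\big(\tfrac12e_k+\OO(\kappa)\big)\cdot(v-u^+)+\OO(\ve).
\]
We insert $v-u^+=q_k^+r_k^++q_j^+r_j^+$. Since $|q_j^+|=\OO(T)$ by strict
hyperbolicity, this yields
\begin{equation}\label{bk}
b_k^-=c\,q_k^-q_k^++\OO(1)\,|q_k^-|\,(\kappa T+\ve),\qquad
c=\tfrac12+\OO(\kappa)>0 .
\end{equation}
Note also that $\Delta q_k=-\sigma\,(1+\OO(\kappa))$.

\step6 We claim that
\begin{equation}\label{claim}
(\Delta w_k)\,b_k^-\le-K|\sigma|P+\OO(R),\qquad\qquad
(\Delta w_j)\,b_j^+\le-K\kappa|\sigma|T+\OO(R).
\end{equation}
For the first inequality there are two cases.

\smallskip
CASE 1: $\iota_k^+=\iota_k^-$. The definition of $A_k$ gives
$\Delta w_k=-K|\sigma|$. Since $q_k^-q_k^+\ge0$ and $q_k^-=\OO(\kappa)$, by
\eqref{bk} we have $b_k^-=P+\OO(\kappa)(\kappa T+\ve)$. The inequality follows
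because $K\kappa\le1$.

\smallskip
CASE 2: $\iota_k^+\ne\iota_k^-$. Now $q_k^-q_k^+\le0$ and
$q_k^\pm=\OO(|\sigma|)$, so \eqref{bk} gives $b_k^-=-P+\OO(R)$. At a shock,
$\Delta q_k>0$. Hence $2\le\Delta w_k\le4$ and
$(\Delta w_k)\,b_k^-\le-2P+\OO(R)$. At a rarefaction,
$q_k^-q_k^+=\OO(\ve|\sigma|)$, and hence $P=\OO(R)$. In both situations the
inequality follows because $K|\sigma|\le1$.

\smallskip
For the second inequality, observe that $\lambda_j^\pm-s$ both have the sign of
$j-k$. If $\iota_j^+=\iota_j^-$, the definition of $B_j$ gives exactly
$(\Delta w_j)\,b_j^+=-K\kappa|\sigma|T$. Otherwise $b_j^-b_j^+\le0$, so that
$T\le|\Delta b_j|=\OO(R)$. This proves \eqref{claim}.

\step7 By \eqref{jump} and \eqref{claim},
\[
E\le\big(\OO(1)-K\big)\,|\sigma|\,(P+\kappa T)+\OO(\ve|\sigma|).
\]
We fix $K=\OO(1)$ so that the first term is $\le0$. Summing over all lines, we
get $\dot\Phi\le\OO(\ve)$. Letting $\ve\to0$ and using \eqref{W}, we conclude
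that for the exact solutions the integral $\int(|q_1|+|q_2|)\,dx$ grows at most
by a factor $1+\OO(\kappa^2)$ between $t=0$ and $t=1$. By \eqref{hyp} and
\eqref{GL} these solutions have size $\OO(\kappa^2)$. Hence
$|q_1|+|q_2|=(1+\OO(\kappa^2))\,|v-u|$, and \eqref{key} follows.
\end{proof}

\section{The Lipschitz constant of the flow}\label{sec:5}

We return to a general flux satisfying \eqref{norm}. Let $\D(\delta,r)$ be the
set of functions $z$ with $|z|\le\delta$ whose variation is $\le\delta_0/8$ on
every open interval of length $r$.

\begin{prop}\label{p:lip}
For every $\gamma>0$ there exist $\delta,C_\gamma>0$ such that, for all $r>0$,
$t\ge0$ and $z,z'\in\D(\delta,r)$,
\begin{equation}\label{Lip}
\|S_tz-S_tz'\|\le C_\gamma\Big(1+\frac tr\Big)^{\gamma}\,\|z-z'\| .
\end{equation}
\end{prop}

\begin{proof}
{\bf 1.} Rescale so that $r=4$. By Remark~\ref{r:paste}, it is enough to treat
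data which differ only on $[0,1]$, are bounded by $\delta$, and have variation
$\le\delta_0/2$ on open intervals of length 4. Set $m=\|z-z'\|\le2\delta$,
$u(t)=S_tz$ and $v(t)=S_tz'$. By \eqref{lip},
\begin{equation}\label{short}
\|u(t)-v(t)\|\le2Lm\qquad\hbox{for }0\le t\le1 .
\end{equation}

\step2 From now on $t\ge1$, so that $u=v$ for $|x|>2t$. Let $y_u,y_v$ be the
Lagrangian coordinates \eqref{y} of the two solutions, both equal to $-2$ at the
point $(t,x)=(1,-2)$. Let $x_u,x_v$ be their inverses, and $U,V$ the transformed
solutions. Both $y_u$ and $y_v$ equal $x+\OO(\sqrt\delta)(t+|x|)$, and they
coincide for $x<-2t$. Hence
\begin{equation}\label{shift}
y_v-y_u=p\cdot\int_{-\infty}^x(v-u)\,dx',\qquad\qquad
x_v-x_u=-\,p\cdot\int_{-\infty}^y(V-U)\,dy' .
\end{equation}
For $x>2t$, by conservation, $y_v-y_u$ equals the constant
$\mu=p\cdot\int(z'-z)\,dx=\OO(m)$. Thus, for $\delta$ small,
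\begin{equation}\label{tails}
V(t,y)=U(t,y)\quad\hbox{if }y\le-3t,\qquad\qquad
V(t,y)=U(t,y-\mu)\quad\hbox{if }y\ge3t .
\end{equation}
By \eqref{GL}, for some $1\le C_2=\OO(1)$, both $U$ and $V$ satisfy
\begin{equation}\label{GLU}
|U|\le C_2\sqrt\delta,\qquad\qquad
\TV\{U(t);I\}\le C_2\Big(\sqrt\delta+\frac{|I|}t\Big).
\end{equation}

\step3 Define $N(t)=\int_{-3t}^{3t}|U(t,y)-V(t,y)|\,dy$. We claim that
\begin{equation}\label{equiv}
N(t)=\OO(1)\,\|u(t)-v(t)\|,\qquad\qquad\|u(t)-v(t)\|=\OO(1)\,N(t).
\end{equation}
If $\phi,\psi:I\to I'$ are bi-Lipschitz maps with $\phi'\ge1/2$, Fubini's theorem
gives
\[
\int_I|Z\circ\phi-Z\circ\psi|\le4\,\sup_I|\phi-\psi|\cdot\TV\{Z;I'\}.
\]
At the fixed time $t$, changing variables we get
\[
N\le\OO(1)\int_{-4t}^{4t}
\Big(|U(y_v)-U(y_u)|+|U(y_u)-V(y_v)|\Big)\,dx .
\]
The second term in the integrand is $\OO(1)\,|u-v|$. The integral of the first is
$\OO(1)\,\|u-v\|$, by \eqref{shift} and because $U(t)$ has variation $\OO(1)$ on
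$[-5t,5t]$. In the same way,
\[
\|u-v\|\le\OO(1)\int_{-3t}^{3t}
\Big(|u(x_v)-u(x_u)|+|u(x_u)-v(x_v)|\Big)\,dy=\OO(N),
\]
since $|x_v-x_u|=\OO(N)$ for $|y|\le3t$, by \eqref{shift} and \eqref{tails}.

\step4 Given a small $\kappa>0$, choose $\delta$ so that
$C_2\sqrt\delta\le\kappa^4$. By \eqref{GLU}, the functions $U(t),V(t)$ satisfy
\eqref{hyp} whenever $0<h\le\kappa t/C_2$. Lemmas \ref{l:lag} and \ref{l:key}
yield
\[
N(t+h)\le\big(1+\OO(\kappa^2)\big)\int_{-3t-4h}^{3t+4h}|U(t)-V(t)|\,dy
\le\big(1+\OO(\kappa^2)\big)\big(N(t)+\OO(m)\big).
\]
Indeed, by \eqref{tails}, the part of the integral outside $[-3t,3t]$ is at most
$|\mu|\cdot\TV\{U(t);[2t,8t]\}=\OO(m)$.

Starting from time 1, any time $t$ is reached in
$n\le1+\OO(\kappa^{-1})\ln t$ such steps. Moreover $N(1)=\OO(m)$, by
\eqref{short} and \eqref{equiv}. Since $\ln t\le t^\kappa/\kappa$, we obtain
\[
\|u(t)-v(t)\|=\OO(1)\,(n+1)\big(1+\OO(\kappa^2)\big)^n\,m
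=\OO(\kappa^{-2})\;t^{\OO(\kappa)}\,m .
\]
For $\kappa$ small enough the last exponent is $\le\gamma$.
\end{proof}

\section{Admissible solutions with large total variation}\label{sec:6}

In this section we show that the solutions considered in Theorem~\ref{t:main} are
trajectories for $t>0$, and that they remain small. Let $\delta_*$ be the value
of $\delta$ given by Proposition~\ref{p:lip} for $\gamma=1/2$. We fix
$\rho\le\delta_1$, depending only on $f$, so small that
\[
\max\{\rho,\,C_0\sqrt\rho\}\le\min\{\delta_*,\,\delta_0/16\},\qquad
3L\rho\le\delta_0/8 .
\]
It will be reduced once more in the proof of Lemma~\ref{l:small}. Let $z$ be a BV
function with $|z|\le\rho$. By \eqref{GL},
\begin{equation}\label{reg}
S_\theta z\in\D(\delta_*,c_0\theta)\quad\hbox{for all }\theta>0,
\qquad\hbox{where }c_0=\delta_0/(16C_0).
\end{equation}
Moreover, $z\in\D(\delta_*,r)$ for some $r>0$. For any such $r$, summing
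\eqref{tv} over overlapping intervals and using \eqref{time}, we get
\begin{equation}\label{Sh}
\|S_hz-z\|=\OO(h)\cdot\TV\{z\}\qquad\hbox{for }h\le r/4 .
\end{equation}

The first lemma is the local comparison argument of Bressan and De Lellis
\cite{BDL} and of Bressan and Guerra \cite{BGu}. We include a proof, to show that
the total variation need not be small.

\begin{lemma}\label{l:tan}
Let $u$ be an admissible solution on $[t_1,t_2]$, with $|u|\le\rho$ and
$\TV\{u(t)\}\le M<\infty$. Then, for a.e.\ $\tau$,
\[
\|u(\tau+h)-S_hu(\tau)\|=o(h)\qquad\hbox{as }h\to0+ .
\]
\end{lemma}

\begin{proof}
{\bf 1.} By \eqref{time}, $u$ is locally a BV function of $(t,x)$. Outside a set
of zero length, every point is therefore a point of approximate continuity or of
approximate jump \cite[Theorem~3.78]{AFP}. Take $\tau$ such that the line
$t=\tau$ avoids this set, and such that $\tau$ is a Lebesgue point of
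$t\mapsto\TV\{u(t)\}$. Almost every $\tau$ has both properties. We can assume
$\tau=0$, and set $v(t)=S_tu(0)$.

For each $y$, the blow-ups $u(ht,y+hx)$ converge to a constant or to a single Lax
shock. They are uniformly Lipschitz in $t$ with values in $\LL^1$, so they
converge for each fixed $t$. Taking $t=0$, we see that the limit solves the
Riemann problem with data $u(0,y\pm)$. By \eqref{lip}, the blow-ups of $v$ have
the same limit. Hence
\begin{equation}\label{cone}
\begin{gathered}
\int_{y-h}^{y+h}|u(h)-v(h)|\,dx=o(h),\\
\liminf_{h\to0+}\TV\{u(h);\,]y-h,y+h[\,\}\ge|u(0,y+)-u(0,y-)| .
\end{gathered}
\end{equation}

\step2 Given a small $\ve>0$, choose finitely many points $y$ so that
$V_J=\TV\{u(0);J\}\le\ve$ on each of the complementary open intervals $J$. For
$J=\,]a,b[$, possibly unbounded, set $J_t=\,]a+t,b-t[$. By lower semicontinuity,
$\liminf_{t\to0+}\TV\{u(t);J_t\}\ge V_J$. These lower bounds, together with those
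in \eqref{cone}, refer to disjoint intervals and add up to $\TV\{u(0)\}$.
Consequently
\[
\TV\{u(t);J_t\}\le V_J+\omega(t),\qquad
\omega(t)=\big|\TV\{u(t)\}-\TV\{u(0)\}\big|+o(1).
\]
The function $\omega$ is bounded, and its mean on $[0,h]$ tends to zero. By
\eqref{tv} we also have $\TV\{v(t);J_t\}\le LV_J$.

\step3 Fix $J$ and a value $u_*$ of $u(0)$ on $J$. Set $A_*=Df(u_*)$ and
$g(z)=f(z)-A_*z$. Then $(u-v)_t+A_*(u-v)_x=\big(g(v)-g(u)\big)_x$. Integrating
along the characteristics of $A_*$ we obtain
\[
\int_{J_h}|u(h)-v(h)|\,dx\le\OO(1)\int_0^h
\Big(\TV\{g(u(t));J_t\}+\TV\{g(v(t));J_t\}\Big)\,dt .
\]
On $J_t$, both $u(t)$ and $v(t)$ lie within $\OO(V_J)+\omega(t)+o(1)$ of $u_*$,
by step~2 and continuity in $\LL^1$. Since $Dg(z)=\OO(|z-u_*|)$, the right hand
side is at most $\OO(h)\,V_J^2+o(h)$. Summing over $J$ and using \eqref{cone}, we
find $\limsup_{h\to0+}h^{-1}\|u(h)-v(h)\|=\OO(\ve M)$. Here $\ve$ is arbitrary.
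\end{proof}

\begin{lemma}\label{l:traj}
Under the assumptions of Lemma~\ref{l:tan}, one has $u(t)=S_{t-s}u(s)$ whenever
$t_1\le s\le t\le t_2$.
\end{lemma}

\begin{proof}
Call a time interval \emph{good} if this identity holds for all $s\le t$ in it.
In this proof, implied constants may also depend on $M$ and $t_2-t_1$.

\step1 If $]a,b[$ is good, then so is $[a,b]$. Indeed, for small $h$, by
\eqref{reg} both $u(a+h)=S_{h/2}u(a+h/2)$ and $S_hu(a)$ lie in
$\D(\delta_*,c_0h/2)$. Their distance is $\OO(h)$, by \eqref{time} and
\eqref{Sh}. For $a+h<t<b$, Proposition~\ref{p:lip} thus gives
$\|u(t)-S_{t-a}u(a)\|=\OO(h^{1/2})$, and we let $h\to0$. The endpoint $b$ is
reached by continuity.

\step2 An open interval $I$ is good if all functions $S_\theta u(t)$, with
$t\in I$ and $\theta\ge0$, lie in one set $\D(\delta_*,r)$. Indeed, fix
$t^*\in I$ and let $\phi(t)=S_{t^*-t}u(t)$. By Proposition~\ref{p:lip},
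\[
\|\phi(t+h)-\phi(t)\|\le C_r\,\|u(t+h)-S_hu(t)\| .
\]
The right hand side is $\OO(C_rh)$ for all $t$ and $h\le r/4$, and it is $o(h)$
for a.e.\ $t$ by Lemma~\ref{l:tan}. Hence $\phi$ is constant.

\step3 Let $B$ be the relatively closed set of times in $]t_1,t_2[$ which lie in
no good open interval. By compactness and the semigroup property, every open
interval disjoint from $B$ is good. It is therefore enough to show that $B$ is
empty.

Let $F_n$ be the set of times at which $u(t)$ has variation $\le3\rho$ on all
open intervals of length $1/n$. These sets are closed, by lower semicontinuity.
They cover $[t_1,t_2]$, because jumps have size $\le2\rho$. If $B\ne\emptyset$,
Baire's theorem yields $t_0\in B$, an integer $n$ and a small $\eta>0$ such that
$B\cap[t_0-2\eta,t_0+2\eta]\subset F_n$.

For $|t-t_0|<\eta$, let $s$ be the largest element of
$\{t-\eta\}\cup(B\cap[t-\eta,t])$. Then either $s\in F_n$ or $t-s=\eta$. By
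step~1, for $\theta\ge0$ we have $S_\theta u(t)=S_{\theta'}u(s)$, with
$\theta'=\theta+t-s$. If $\theta'\ge\min\{\eta,1/(4n)\}$, we apply \eqref{reg}.
Otherwise $s\in F_n$, and by \eqref{tv} this function has variation $\le3L\rho$
on open intervals of length $1/(2n)$. In either case it lies in $\D(\delta_*,r)$,
with $r$ independent of $t$ and $\theta$. By step~2 the interval
$]t_0-\eta,t_0+\eta[$ is good, contradicting $t_0\in B$.
\end{proof}

\begin{lemma}\label{l:small}
Let $u$ be an admissible solution on $[0,t^*]$ with $|u|\le\rho$, whose total
variation is bounded on $[\tau,t^*]$ for each $\tau>0$. If $|u(0)|\le\ve$, then
$|u(t^*)|=\OO(\ve^{1/4})$.
\end{lemma}

\begin{proof}
We can assume that $\ve$ is small and, by rescaling, that $t^*=1$. By translation
invariance it suffices to estimate $u(1,x)$ on a fixed neighborhood of $x=0$. By
Lemma~\ref{l:traj}, $u$ is a trajectory for $t>0$, and hence satisfies the
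entropy inequality. Normalize the entropy so that it is comparable to $|u|^2$ and
its flux is $\OO(|u|^2)$. Integrating over a trapezoid we get
\begin{equation}\label{L2}
\int_{-1}^1|u(t,x)|^2\,dx=\OO(\ve^2),\qquad0\le t\le1 .
\end{equation}
By \eqref{reg} there is a small $r>0$, depending only on $f$, such that $u$
agrees with an orbit on $[1-r,1]\times\,]-3r,3r[$. Divide $[1-r,1]$ into
$n=\lceil\ve^{-1/2}\rceil$ equal parts. On one of them, say $[s,t]$, this orbit
satisfies $Q(s)-Q(t)=\OO(1/n)$.

Let $J=\,]a,b[\,\subset\,]-3r,3r[$, where $a,b$ are continuity points of $u(t)$.
At time $t$,
\[
|D_xu_i|(J)=2(D_xu_i)^+(J)+u_i(a)-u_i(b)
\le2(\mu^i_t)^+(J)+\OO(\rho)\,|D_xu|(J)+|u(a)|+|u(b)| .
\]
If $\rho$ is small enough, summing over $i$ and using \eqref{pos} we obtain
\[
\TV\{u(t);J\}=\OO(1)\Big(n|J|+\frac1n+|u(t,a)|+|u(t,b)|\Big).
\]
By \eqref{L2}, each $x\in\,]-2r,2r[$ lies in such an interval, with
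$|J|\le2n^{-2}$ and $|u(t,a)|+|u(t,b)|=\OO(n\ve)$. Hence
$|u(t,x)|=\OO(\sqrt\ve)$ on $]-2r,2r[$. We now apply (B) to $u(t)$, set equal to
zero outside this interval. This gives $|u(1,x)|=\OO(\ve^{1/4})$ for $|x|<r$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{sec:7}

\noindent{\bf 1.} Set $\gamma=\alpha(1-\beta)$, and let $\delta$ be given by
Proposition~\ref{p:lip}. Let $u,v$ be two solutions as in the theorem. By
Lemma~\ref{l:traj},
\[
u(t)=S_{t-\tau}u(\tau),\qquad v(t)=S_{t-\tau}v(\tau),\qquad0<\tau\le t\le1,
\]
which is the semigroup property. By Lemma~\ref{l:small}, if $\ve_1$ is small
enough then $|u|,|v|\le\delta$. Together with \eqref{reg}, this shows that
$u(\tau),v(\tau)\in\D(\delta,c_0\tau/2)$.

\step2 We conclude as in \cite{BMV}, with constants now depending also on
$\alpha,\beta,C$. Let $0<\tau\le1$. By \eqref{fast} and \eqref{time}, we have
$\|u(t)-v(t)\|\le d+\OO(\tau^\alpha)$ for $t\le\tau$. Applying
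Proposition~\ref{p:lip} from time $\tau$ onward, we obtain
\[
\|u(t)-v(t)\|=\OO(1)\,\tau^{-\gamma}\,(d+\tau^\alpha)
\qquad\hbox{for all }t\in[0,1].
\]
If $d=0$, letting $\tau\to0$ gives $u=v$, because $\gamma<\alpha$. If $0<d\le1$,
the choice $\tau=d^{1/\alpha}$ gives the bound $\OO(d^{\,\beta})$. If $d>1$, we
take $\tau=1$. This proves \eqref{holder}. \qed

\begin{remark}\label{r:ex}
Some restriction on the range of the solution is needed in
Theorem~\ref{t:main}. The curve
$\phi(\theta)=(15\theta^2-14\theta,\;10\theta^3-9\theta)$, $\theta\in[0,1]$, is a
regular embedded arc. It satisfies $\phi(0)=0$ and
$\int_0^1\theta\phi'(\theta)\,d\theta=3\phi(1)$. Let $\nu(\theta)$ be its unit
normal, and define a smooth flux on a neighborhood of the arc by
\[
f\big(\phi(\theta)+y\,\nu(\theta)\big)
=\int_0^\theta s\,\phi'(s)\,ds+\big((2+2\theta)y+y^2\big)\,\nu(\theta).
\]
Along the arc, $Df$ has eigenvalues $\theta$ and $2+2\theta$, with eigenvectors
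$\phi'$ and $\nu$. Moreover $D\lambda_1\cdot\phi'=1$ and $D\lambda_2\cdot\nu=2$.
So the system is strictly hyperbolic and genuinely nonlinear near the arc. Let
$u=\phi(x/t)$ for $0<x<t$, $u=\phi(1)$ for $t<x<3t$, and $u=0$ elsewhere. This is
a 1-rarefaction followed by a 2-shock of speed 3, with $\lambda_2=4$ on the left
and $\lambda_2=2$ on the right. It is a nonzero admissible solution, with
constant total variation and with initial data $\bar u=0$.
\end{remark}

\end{document}
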